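# Strichartz estimates for structured coefficients: the optimal Schrödinger loss, and loss-free waves below Lipschitz regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $L=-\sum_j b_j(x_j)\partial_j a_j(x_j)\partial_j$ on $\mathbb R^d$. For $C^s$ coefficients, the derivative loss in the $L^p_tL^q_x$ Strichartz estimates for $e^{itL}$ is exactly $(2-\frac{4s}{3})_+/p$, in every dimension. The wave equation satisfies Strichartz estimates without loss for $s\ge \frac34-\frac1{4d}$, and $\frac34$ is the least exponent that works in all dimensions. For coefficients of bounded variation, the Strichartz estimates hold globally in time with no smallness assumption.

## 1. Introduction

Let
$$L=-\sum_{j=1}^d b_j(x_j)\,\partial_j\big(a_j(x_j)\partial_j\big),$$
where $a_j,b_j$ are bounded above and below by positive constants. This operator is self-adjoint on $L^2(\prod_j b_j^{-1}dx)$ with form domain $H^1$. Put $\|f\|_{(\gamma)}=\|(1+L)^{\gamma/2}f\|_2$. For $0\le\gamma\le1$ this is equivalent to the usual $H^\gamma$ norm, by interpolation.

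For $0<s\le1$, $C^s$ denotes the bounded, uniformly $s$-Hölder functions on $\mathbb R$, so $s=1$ means Lipschitz. For $1<s\le2$ it denotes the bounded functions with derivative in $C^{s-1}$.

Throughout, $\theta=\frac12-\frac1q$. A pair with $2\le p\le\infty$ and $2\le q<\infty$ is *Schrödinger admissible* if $\frac1p=\frac d2\theta$. It is *wave admissible* if $d\ge2$ and $\frac1p=\frac{d-1}2\theta$. For such pairs and $\sigma\ge0$ we consider, respectively,
$$\|e^{itL}f\|_{L^p([0,1];L^q)}\lesssim\|f\|_{(\sigma/p)},\tag{$S_\sigma$}$$
$$\|e^{it\sqrt L}f\|_{L^p([0,1];L^q)}\lesssim\|f\|_{(\frac{d+1}2\theta+\sigma/p)}.\tag{$W_\sigma$}$$
The constant-coefficient estimates correspond to $\sigma=0$.

### Previous results

For general $C^s$ metrics with $s<2$, a loss in the wave estimates is unavoidable (Tataru [T], Smith–Tataru [ST]). For the structured operators $L$, Frey and Schippa [FS] proved:

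* $(W_0)$ and $(S_1)$ for Lipschitz coefficients;
* a dyadic form of $(W_{1-s})$ for $a_j\in\dot B^s_{\infty,1}$, $0<s<1$, and $b_j=1$;
* global estimates without loss when $b_j=1$ and $\operatorname{Var}(\log a_j)<2\pi$.

The number $2\pi$ is sharp for the one-dimensional estimate of Beli–Ignat–Zuazua [BIZ] on which the last result rests. Frey and Mesfun [FM] recently allowed a multiplicative time dependence, still assuming Lipschitz regularity and small variation.

For $d=1$, Salort [Sa] proved local Schrödinger estimates for $C^2$ coefficients. Burq and Planchon [BP] proved global ones for all BV coefficients, and asked in their Appendix C about estimates with loss at low regularity. The counterexamples of Castro–Zuazua [CZ] and [BP] are single quasimodes trapped by an instability of Hill's equation. In $C^s$ this mechanism confines frequency $\lambda$ to length $\lambda^{s-1}$, so it forces only $\sigma\ge2-2s$ in $(S_\sigma)$.

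### New results

**Theorem 1.** *Let $a_j,b_j\in C^s$, $0<s\le2$. For all admissible pairs, including those with $p=2$:*

*(a) $(S_\sigma)$ holds with $\sigma=(2-\frac{4s}3)_+$.*

*(b) $(W_\sigma)$ holds with $\sigma=(1-s/s_d)_+$, where $s_d=\frac34-\frac1{4d}$.*

**Theorem 2.** *Let $0<s<\frac32$. There is a function $a$, with $\|a-1\|_{C^s}$ as small as we like, such that $L=-\sum_j\partial_ja(x_j)\partial_j$ has the following properties in every dimension and for every admissible pair with $p<\infty$.*

*(a) $(S_\sigma)$ fails for every $\sigma<2-\frac{4s}3$.*

*(b) $(W_\sigma)$ fails for every $\sigma<1-\frac{4s}3-\frac1{d-1}$.*

These theorems determine the Schrödinger loss on the whole Hölder scale. There is no loss exactly when $s\ge\frac32$. For Lipschitz coefficients the optimal loss is $\frac2{3p}$ derivatives, compared with $\frac1p$ in [FS].

For waves, Lipschitz regularity is not the threshold: $C^{5/8}$ suffices for $d=2$, and $C^{2/3}$ suffices for $d=3$. The least exponent that suffices in all dimensions is exactly $\frac34$. We do not determine the wave threshold in a fixed dimension. It lies between $\frac34-\frac3{4(d-1)}$ and $\frac34-\frac1{4d}$.

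**Theorem 3.** *Suppose each $a_j/b_j$ has finite total variation. There is $C$ such that, for all bounded continuous $m:\mathbb R\times[0,\infty)\to\mathbb C$ and all $2\le p,q\le\infty$,*
$$\|m(t,\sqrt L)\|_{L^2\to L^p_t(\mathbb R;L^q)}\le C\,\|m(t,\sqrt{-\Delta})\|_{L^2\to L^p_t(\mathbb R;L^q)}.$$

In particular, $(S_0)$ and $(W_0)$ hold on the whole time axis, with homogeneous norms. For $d\ge 2$ we also obtain the Stein–Tomas estimate $\|F(\sqrt L)\|_{2\to q}\lesssim\lambda^{d\theta-1/2}\|F\|_{L^2}$, for continuous $F$ supported in $[0,\lambda]$, in the full range $q\ge\frac{2(d+1)}{d-1}$. In [FS] this was proved for small variation, $d\ge3$ and $q\ge\frac{2d}{d-2}$.

### Method

The key estimate is Proposition 6. It says that a $C^s$ medium of length $T$ changes the generalized eigenfunctions at frequency about $\lambda$ only on an effective bandwidth $T\lambda^{2-2s}$. Over distance $T$, a free wave of bandwidth $\delta=(\lambda/T)^{1/2}$ does not disperse anyway. Equating the two bandwidths gives $\delta=\lambda^{1-2s/3}$, which produces the exponent in Theorem 1(a).

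For Theorem 2 we construct a medium with many eigenvalues in exact arithmetic progression. In it, a wave packet of width about $1/\delta$ never spreads.

Several ideas are borrowed. Frequency-dependent time intervals are used as in [T, BGT]. Proposition 6 uses sum rules in the tradition of Deift–Killip [DK], with a Poisson weight as in Bessonov–Denisov [BD]. The counterexample is a variant of the Gelfand–Levitan double commutation method (see [GT]). Averaging over phases to make a multi-frequency potential small is an idea of Kriecherbauer–Remling [KR].

## 2. Preliminaries

### Normal form

Set $y_j=\int_0^{x_j}(a_jb_j)^{-1/2}$, $\omega_j(y_j)=\frac14\log(a_j/b_j)(x_j)$, and $\Omega=\sum_j\omega_j(y_j)$. In these Liouville coordinates, $L=-e^{-2\Omega}\operatorname{div}e^{2\Omega}\nabla$. Conjugating by $e^\Omega$ gives the operator
$$\mathcal H=\mathcal H_{\omega_1}+\dots+\mathcal H_{\omega_d}$$
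on $L^2(\mathbb R^d)$ with quadratic form $\int|\nabla(e^{-\Omega}v)|^2e^{2\Omega}$. The summand $\mathcal H_{\omega_j}$ acts in the $j$th variable. For Lipschitz $\omega$,
$$\mathcal H_\omega=(-\partial-\omega')(\partial-\omega'),$$
which for smooth $\omega$ equals $-\partial^2+\omega''+\omega'^2$.

These operations preserve $L^q$ norms up to constants, and they preserve the classes $C^s$ and BV. Conversely, every $\omega\in C^s$ arises from $b=1$ and $a=e^{4\omega}$, with $dx=e^{2\omega}dy$. We therefore work with $\mathcal H$, call the variable $x$ again, and write $D=-i\partial$.

**Lemma 4.** *Suppose $\omega_j^{(n)}\to\omega_j$ boundedly almost everywhere, and let $m$ be bounded and continuous. An estimate $\|m(t,\sqrt{\mathcal H^{(n)}})f\|_{L^p(I;L^q)}\le C\|f\|_2$ that is uniform in $n$ also holds for $\mathcal H$.*

*Proof* (cf. [BP]). Let $u_n=e^{-\Omega_n}(1+\mathcal H^{(n)})^{-1}f$, and define $u$ likewise. Then
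$$\int e^{2\Omega_n}(\nabla u_n\cdot\nabla\bar\varphi+u_n\bar\varphi)=\int e^{\Omega_n}f\bar\varphi\qquad(\varphi\in H^1).$$
Subtract the equation for $u$ and take $\varphi=u_n-u$. This gives
$$\|u_n-u\|_{H^1}\lesssim\|(e^{2\Omega_n}-e^{2\Omega})(|u|+|\nabla u|)\|_2+\|(e^{\Omega_n}-e^\Omega)f\|_2\to0.$$
So $\mathcal H^{(n)}\to\mathcal H$ in the strong resolvent sense, and bounded continuous functions of these operators converge strongly. Apply Fatou's lemma in $x$ and then in $t$. ∎

In proving Theorem 1 we may thus mollify the $\omega_j$, provided all constants depend on them only through their $C^s$ norms.

### Standard facts

Fix a smooth even dyadic partition $1=\sum_{\mu=1,2,4,\dots}\beta_\mu$. For $\mu\ge2$, $\beta_\mu=\beta(\cdot/\mu)$ with $\beta$ supported in $\frac12\le|k|\le2$.

The heat kernel of $\mathcal H$ has Gaussian upper bounds depending only on $d$ and $\|\Omega\|_\infty$ [SC]. These bounds and the spectral multiplier theorem [DOS] give the Bernstein and Littlewood–Paley inequalities
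$$\|1_{[0,\mu]}(\sqrt{\mathcal H})\|_{2\to q}\lesssim\mu^{d\theta}\quad(2\le q\le\infty),\qquad \|v\|_q^2\lesssim\sum_\mu\|\beta_\mu(\sqrt{\mathcal H})v\|_q^2\quad(2\le q<\infty).\tag{1}$$

We use the Keel–Tao theorem [KT] in the following form. Suppose $\|U(t)\|_{2\to2}\lesssim1$ and $\|U(t)U(t')^*\|_{1\to\infty}\le C_0|t-t'|^{-\kappa}$ for $t,t'\in I$. Then
$$\|U(t)f\|_{L^p(I;L^q)}\lesssim C_0^\theta\|f\|_2\qquad\text{if }\tfrac1p=\kappa\theta,\ p\ge2,\ q<\infty.\tag{2}$$
The dependence on $C_0$ follows by rescaling time.

Finally, let $\omega\in C_c^\infty(\mathbb R)$. For $k>0$, let $\psi(\cdot,k)$ be the solution of $\mathcal H_\omega\psi=k^2\psi$ that has the form $e^{ikx}+c_1e^{-ikx}$ far to the left and $c_2e^{ikx}$ far to the right. For $k<0$, exchange left and right. Since $\mathcal H_\omega\ge0$ has a compactly supported potential, it has no eigenvalues. By the eigenfunction expansion theorem [Y, Ch. 5], the wave operator
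$$Wf(x)=(2\pi)^{-1/2}\int\psi(x,k)\hat f(k)\,dk$$
is unitary on $L^2(\mathbb R)$, and $\mathcal H_\omega=WD^2W^*$.

### Localization

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Tile $\mathbb R^d$ by cubes $Q$ of side $T$, and let $Q^*$ be the concentric cube of side $40T$. If $Q$ has centre $c$, let $\mathcal H_Q$ be the operator with coefficients
$$\omega_{j,Q}(x)=\chi\Big(\frac{x-c_j}{20T}\Big)\big(\omega_j(x)-\omega_j(c_j)\big).$$
Then $\mathcal H_Q=\mathcal H$ on $Q^*$, and $\omega_{j,Q}$ is supported in an interval of length $80T$. Moreover,
$$\|\omega_{j,Q}\|_{C^s}\lesssim\|\omega_j\|_{C^s}\qquad\text{if }s\le1\text{ or }T\ge1.$$
For $s\le1$ this uses $|\omega_j-\omega_j(c_j)|\lesssim T^s$ on the support of the cutoff.

**Lemma 5.** *Let the $\omega_j$ be smooth, $\ell\in\{1,2\}$, $\mu T\ge1$, and $\delta=(\mu/T)^{1/2}$. Put $m_t(k)=e^{it|k|^\ell}\beta(k/\mu)$. For $|t|\le T\mu^{1-\ell}$,*
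$$m_t(\sqrt{\mathcal H})=E(t)+\sum_Q1_Q\big(m_t(\sqrt{\mathcal H_Q})-E_Q(t)\big)1_{Q^*},$$
*where $E(t)$ and $E_Q(t)$ have $L^2\to L^q$ norm $O(\delta^{d\theta})$ for $2\le q\le\infty$.*

*Proof.* For $|y|\ge8T$, nonstationary phase gives $|\partial_y^j\hat m_t(y)|\lesssim_{j,N}\mu^{1+j}(\mu|y|)^{-N}$. Define $e_t$ by $\hat e_t=(1-\chi(\cdot/8T))\hat m_t$. Then
$$|e_t(k)|\lesssim_N(\mu T)^{-N}(1+|k|/\mu)^{-N}.$$
Since $\mu T=(\mu/\delta)^2$, (1) gives the stated bounds for $E(t)=e_t(\sqrt{\mathcal H})$ and $E_Q(t)=e_t(\sqrt{\mathcal H_Q})$.

The function $m_t-e_t$ is a superposition of the functions $\cos(yk)$ with $|y|\le16T$. Finite speed of propagation therefore gives
$$1_Q(m_t-e_t)(\sqrt{\mathcal H})=1_Q(m_t-e_t)(\sqrt{\mathcal H_Q})1_{Q^*}.$$
Sum over $Q$. ∎

To reassemble the pieces, note that if the sets $Q$ have bounded overlap, and so do the sets $Q^*$, then for $p,q\ge2$ Minkowski's inequality gives
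$$\Big\|\sum_Q1_QU_Q(t)1_{Q^*}\Big\|_{L^2\to L^pL^q}\lesssim\sup_Q\|U_Q\|_{L^2\to L^pL^q}.\tag{3}$$

## 3. The wave operator

**Proposition 6.** *Let $\omega$ be smooth and supported in an interval $J$ of length $80T$. Let $\mu\ge1$ and $M=T\mu^{2-2s}$. The following hold with constants depending only on $s$ and $\|\omega\|_{C^s}$.*

*(a) If $0<s\le1$ and $\mu T\ge1$, then $\|(W-I)1_{|D|\le2\mu}\|_{2\to\infty}\lesssim M^{1/2}$.*

*(b) If $1<s\le\frac32$ and $1\le T\le\mu$, then*
$$W1_{\mu/2\le|D|\le2\mu}=\sum_nc_n(x)m_n(D)+\mathcal R,$$
*where $\sum_n\|c_n\|_\infty\|m_n\|_\infty\lesssim1$ and $\|\mathcal R\|_{2\to\infty}\lesssim M^{1/2}$. In particular $\|\mathcal R\|_{2\to2}\lesssim1$.*

*Proof.* The $L^2\to L^\infty$ norm of an integral operator is the supremum over $x$ of the $L^2$ norm of its kernel. All estimates below are uniform in $x$.

**Step 1: a formula for $\psi$.** Write $v=v_++v_-$ and $(\partial-\omega')v=ik(v_+-v_-)$. The equation $\mathcal H_\omega v=k^2v$ becomes
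$$v_+'=ikv_++\omega'v_-,\qquad v_-'=-ikv_-+\omega'v_+.\tag{4}$$
Let $e^{-ikx}(\phi_+,\phi_-)$ be the solution with $(\phi_+,\phi_-)=(0,1)$ to the left of $J$. The functions $\phi_\pm$ are entire in $k$, and
$$\phi_+'=2ik\phi_++\omega'\phi_-,\qquad\phi_-'=\omega'\phi_+,\qquad(|\phi_-|^2-|\phi_+|^2)'=4(\operatorname{Im}k)|\phi_+|^2.$$
For $\operatorname{Im}k\ge0$ we may therefore define
$$\tau=1/\phi_-,\qquad r=\phi_+/\phi_-,\qquad\nu=-\log|\tau|\ge0.$$
We have $|\tau|^2+|r|^2\le1$, with equality for real $k$. On the real axis $\nu$ is even in $k$, and $|r|^2=1-e^{-2\nu}\le2\nu$.

Let $\tilde r(x,k)$ be the function $r$ associated with $\omega(-\,\cdot)$, evaluated at $(-x,k)$. Put
$$z=r\tilde r,\qquad P=\operatorname{Re}\frac{1+z}{1-z}=\frac{1-|z|^2}{|1-z|^2}.$$
Gronwall's inequality gives $|\phi_-|\le e^{\|\omega'\|_1}$. Hence $\nu$ and $P$ are bounded harmonic functions of $k$ in the upper half-plane, continuous up to the boundary. We use this bound only to justify the Poisson formula.

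Let $k>0$. Since $\psi_-=0$ to the right of $J$, reflection gives $\psi_-=\tilde r\psi_+$. The system (4) is trace-free, so $e^{-ikx}(\psi_+\phi_--\psi_-\phi_+)$ is constant. It equals $1$ to the left of $J$. Thus $\psi_+=e^{ikx}\tau/(1-z)$, and
$$e^{-ikx}\psi-\tau=\frac{\tau\tilde r(1+r)}{1-z}.$$
Since $|\tau|^2\le1-|z|^2$, the squared modulus of this is at most $4|\tilde r|^2P$. Also $P\ge\frac{1-|z|}{1+|z|}\ge1-2|z|$. It follows that
$$\tfrac14|e^{-ikx}\psi-\tau|^2\le|\tilde r|^2(P-1+2|z|)+|\tilde r|^2\le(P-1)+|r|^2+2|\tilde r|^2.\tag{5}$$

**Step 2: the imaginary axis.** Let $k=i\kappa$ with $\kappa\in\{\mu,2\mu\}$. Then $\phi_\pm$ are real and $\tau>0$. Writing $r=\tanh\zeta$, we have
$$\zeta'+\kappa\sinh2\zeta=\omega',\qquad\nu'=\omega'\tanh\zeta.\tag{6}$$
Consequently
$$\nu(x,i\kappa)=\log\cosh\zeta(x)+2\kappa\int_{-\infty}^x\sinh^2\zeta.\tag{7}$$

We use an elementary observation. Suppose $g'+cg=f'$, where $c(x)\ge2\kappa$, $f$ is supported in $J$, and $g=0$ to the left of $J$. Then
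$$g(x)=\int_{-\infty}^x\big(f(x)-f(y)\big)\,d_y\big(e^{-\int_y^xc}\big).$$
This is an integral against a probability measure that gives mass at most $e^{-2\kappa t}$ to $\{x-y>t\}$. Also $g'=-cg$ to the right of $J$. So for $0<\alpha\le1$,
$$|g(x)|\lesssim\|f\|_{C^\alpha}\,\kappa^{-\alpha}e^{-2\kappa\operatorname{dist}(x,J)}.$$

Put $s'=\min(s,1)$. Apply the observation to (6), with $c=\kappa\sinh(2\zeta)/\zeta$, and then use (7) and $\kappa T\ge1$. We obtain
$$|\zeta|\lesssim\kappa^{-s'}e^{-2\kappa\operatorname{dist}(x,J)},\qquad\kappa\,\nu(i\kappa)\lesssim T\kappa^{2-2s'}.\tag{8}$$
The same bound holds for $\tilde r$. Thus $|z(i\kappa)|\lesssim\kappa^{-2s'}$, and $|z(i\kappa)|$ is bounded away from $1$. In both cases of the proposition this gives
$$\kappa|P(i\kappa)-1|\lesssim\kappa^{1-2s'}\lesssim M.\tag{9}$$

In case (b), differentiating (6) gives $\zeta''+2\kappa\cosh(2\zeta)\zeta'=\omega''$. The observation yields $|\zeta'|\lesssim\kappa^{1-s}e^{-2\kappa\operatorname{dist}(x,J)}$. Squaring the first equation in (6) and using (7), we find
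$$\int_{-\infty}^x\omega'^2-2\kappa\nu(i\kappa)=\int_{-\infty}^x\big(\zeta'^2+4\kappa^2\sinh^4\zeta\big)+2\kappa\big(\sinh^2\zeta-\log\cosh\zeta\big)(x)=O(M).\tag{10}$$

**Step 3: sum rules.** Define
$$\varrho_0(k)=\frac{\mu^2}{k^2+\mu^2},\qquad\varrho_1(k)=\frac{3\mu^2k^2}{(k^2+\mu^2)(k^2+4\mu^2)}.$$
For a bounded harmonic function $h$, the Poisson formula gives
$$\int_{\mathbb R}h\varrho_0=\pi\mu h(i\mu),\qquad\int_{\mathbb R}h\varrho_1=\pi\big(2\mu h(2i\mu)-\mu h(i\mu)\big).$$
Take $\varrho=\varrho_0$ in case (a) and $\varrho=\varrho_1$ in case (b). In the latter case the term $\int\omega'^2$ of (10) cancels in the difference. Hence (8)–(10) give
$$\int\nu\varrho\lesssim M,\qquad\Big|\int(P-1)\varrho\Big|\lesssim M.$$
The first bound and its reflection give $\int(|r|^2+|\tilde r|^2)\varrho\lesssim M$. The right side of (5) is nonnegative for all real $k$, so
$$\int_0^\infty|e^{-ikx}\psi-\tau|^2\varrho\,dk\lesssim M.\tag{11}$$

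**Step 4: the factor $\tau$.** In case (a),
$$\int|\tau-1|^2\varrho_0\le\int(2-2\operatorname{Re}\tau)\varrho_0=2\pi\mu\big(1-\tau(i\mu)\big)\le2\pi\mu\,\nu(i\mu)\lesssim M.$$
Together with (11), and reflection for $k<0$, this proves (a).

In case (b), factor $\tau=\tau_0\tau_1$, where
$$\tau_0(x,k)=\exp\Big(-\frac i\pi\int_{|\eta|\le\mu/8}\frac{\nu(x,\eta)}{k-\eta}\,d\eta\Big).$$
Then $-\log|\tau_1|$ is the Poisson integral of $\nu1_{|\eta|>\mu/8}$, so $|\tau_1|\le1$. Since $\nu$ is even, $\tau_1(i\mu)>0$. The computation just made now gives
$$\int|\tau_1-1|^2\varrho_0\le2\int_{|\eta|>\mu/8}\nu\varrho_0\lesssim\int\nu\varrho_1\lesssim M.$$
For real $k>\mu/8$ we have $|\tau_0|=1$. Combining this with (11),
$$\int_{\mu/2}^{2\mu}|e^{-ikx}\psi-\tau_0|^2dk\lesssim M.$$

By (8), $\int_{|\eta|\le\mu/8}\nu\lesssim\mu\nu(i\mu)\lesssim T\le\mu$. Thus $\tau_0$ is holomorphic and uniformly bounded for complex $|k|\ge\mu/4$. Cauchy's estimates give
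$$\tau_0(x,k)=\sum_{n\ge0}c_n(x)\Big(\frac\mu{4k}\Big)^n,\qquad\|c_n\|_\infty\lesssim1.$$
On $[\mu/2,2\mu]$ the $n$th multiplier is at most $2^{-n}$. Treating $k<0$ by reflection proves (b). ∎

## 4. Proof of Theorem 1

We may assume $\theta>0$ and that the $\omega_j$ are smooth.

### The Schrödinger equation

It suffices to consider $s\le\frac32$. Fix dyadic $\mu_1,\dots,\mu_d$, and set
$$\lambda=\max_j\mu_j,\qquad\delta=\lambda^{1-2s/3}\ge1,\qquad I=[0,\delta^{-2}].$$
We claim that
$$\Big\|e^{it\mathcal H}\prod_j\beta_{\mu_j}(\sqrt{\mathcal H_{\omega_j}})f\Big\|_{L^p(I;L^q)}\lesssim\|f\|_2.\tag{12}$$
This implies the theorem. Covering $[0,1]$ by $O(\delta^2)$ translates of $I$ costs $\delta^{2/p}=\lambda^{(2-4s/3)/p}$. The blocks are then square-summed by applying the one-dimensional Littlewood–Paley inequality (1) in each variable.

Call a family $U(t)$, $t\in I$, of contractions on $L^2(\mathbb R)$ *dispersive* if $\|U(t)U(t')^*\|_{1\to\infty}\le|t-t'|^{-1/2}$. Call a family *good* if it equals $\sum_n\epsilon_nU_n(t)B_n$, where the $U_n$ are dispersive, $\|B_n\|_{2\to2}\le1$, and $\sum|\epsilon_n|\lesssim1$. There are two basic examples:

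1. $c(x)e^{itD^2}B$, with $c$ and $B$ bounded.
2. Any family with $\|U(t)\|_{2\to2}\lesssim1$ and $\|U(t)\|_{2\to\infty}\lesssim\delta^{1/2}$. This is good because $\delta\le|t-t'|^{-1/2}$ on $I$.

By (2) with $\kappa=d/2$, a tensor product of $d$ good families is bounded from $L^2$ to $L^p(I;L^q)$.

Consider one factor $e^{it\mathcal H_\omega}\beta_\mu(\sqrt{\mathcal H_\omega})$, with $\mu\le\lambda$. If $\mu\le\delta$, it is good by (1). Otherwise apply Lemma 5 in dimension one, with $\ell=2$ and $T=\mu/\delta^2$. The errors $E$ and $E_Q$ are good. The remaining terms are
$$m_t(\sqrt{\mathcal H_Q})=We^{itD^2}\beta_\mu(D)W^*,$$
where $W$ is the wave operator of $\mathcal H_Q$. We have $\mu^{-1}\le T\le\mu$ and
$$M=\mu^{3-2s}\delta^{-2}\le\lambda^{3-2s}\delta^{-2}=\delta.$$
So these terms are good by Proposition 6(a) if $s\le1$, and by Proposition 6(b) if $s>1$ and $T\ge1$. If $s>1$ and $T<1$, use Proposition 6(a) with exponent $1$, for which $M=T\le\delta$.

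Each factor is therefore a sum $\sum1_QU_Q(t)1_{Q^*}$ with uniformly good $U_Q$, where we allow one term with $Q=Q^*=\mathbb R$. Taking the tensor product and applying (3) proves (12). ∎

### The wave equation

It suffices to consider $s\le s_d$. Low frequencies are handled by (1). For dyadic $\lambda\ge2$ put
$$T=\lambda^{-1+s/s_d},\qquad\delta=(\lambda/T)^{1/2},\qquad\Gamma=\lambda/\delta=\delta T\ge1,\qquad M_\mu=T\mu^{2-2s}.$$
The definition of $s_d$ gives $M_\lambda/\delta=\Gamma^{3-4s_d}=\Gamma^{1/d}$. Hence
$$M_\lambda^{d\theta}\,T^{1/p}=\lambda^{\frac{d+1}2\theta}.\tag{13}$$

Let $m_t(k)=e^{it|k|}\beta_\lambda(k)$. By (1), and by summing over $O(1/T)$ time intervals, it suffices to prove
$$\|m_t(\sqrt{\mathcal H})f\|_{L^p([0,T];L^q)}\lesssim\lambda^{\frac{d+1}2\theta}\|f\|_2.\tag{14}$$
The errors in Lemma 5 satisfy this bound, by (13) and $\delta\le M_\lambda$. By (3) we may therefore replace $\mathcal H$ by $\mathcal H_Q$. Then $m_t(\sqrt{\mathcal H_Q})=\mathbf Wm_t(|D|)\mathbf W^*$, where
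$$\mathbf W=\prod_{j=1}^dW_j=\sum_{S\subset\{1,\dots,d\}}\mathcal R_S,\qquad\mathcal R_S=\prod_{j\in S}(W_j-I).$$
We estimate each $\mathcal R_Sm_t(|D|)$. Write $l=|S|$. Proposition 6(a) and interpolation with the $L^2$ bound give, for $\mu\ge\delta$,
$$\|\mathcal R_S1_{|D_S|\le\mu}\|_{L^2(\mathbb R^S)\to L^q(\mathbb R^S)}\lesssim M_\mu^{l\theta}.\tag{15}$$
For $l=0$, the required bound is the free Strichartz estimate. For $l=d$ it follows from (15) and (13).

Let $1\le l\le d-1$ and $n=d-l$. We use the classical Klein–Gordon decay estimate, uniform in the mass $m\ge 0$:
$$\Big|\int_{\mathbb R^n}e^{iy\cdot\eta+it\sqrt{|\eta|^2+m^2}}\beta_\lambda^2\big(\sqrt{|\eta|^2+m^2}\big)d\eta\Big|\lesssim\lambda\Big(\frac\lambda{|t|}\Big)^{\frac{n-1}2}\Big(1+\frac{m^2|t|}\lambda\Big)^{-\frac12}.\tag{16}$$
To recall the proof, rescale to $\lambda=1$. For $m\ge\frac14$ the Hessian of the phase is nondegenerate. For $m<\frac14$ we have $|\eta|\sim1$, and only $|y|\sim|t|$ matters. Stationary phase on the sphere then gives $|t|^{-(n-1)/2}$. Van der Corput's lemma in the radius, where the second derivative is comparable to $m^2|t|$, gives the last factor.

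Split the frequencies $\xi_S$ into the ball $|\xi_S|\le\delta$, labelled $\mu=\delta$, and the shells $\mu/2<|\xi_S|\le\mu$ with $\mu=2^i\delta\le4\lambda$, $i\ge1$. For $|t|\le T$ we have $(\lambda/|t|)^{1/2}\ge\delta$. So on each piece, including the ball, the right side of (16) with $m=|\xi_S|$ is
$$\lesssim\frac\lambda\mu\Big(\frac\lambda{|t|}\Big)^{n/2}\le\frac{\delta^{1-l}}\mu\,\lambda^{\frac{d+1}2}|t|^{-\frac{d-1}2}.$$

Apply (15) in the variables $x_S$. Then use Plancherel in $x_S$ and Minkowski's inequality to move the $L^2_{\xi_S}$ norm outside. For each fixed $\xi_S$, apply (2) with $\kappa=\frac{d-1}2$ in the remaining variables. The piece labelled $\mu$ has norm
$$\lesssim\big(\epsilon_\mu\lambda^{\frac{d+1}2}\big)^\theta,\qquad\epsilon_\mu=\Big(\frac{M_\mu}\delta\Big)^l\frac\delta\mu.$$
As a function of $\mu$, $\epsilon_\mu$ is a constant times a power. Its values at the ends of the range are
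$$\epsilon_\lambda=\Gamma^{l/d-1},\qquad\epsilon_\delta=\Gamma^{l(1/d-2+2s)}.$$
Both exponents are negative, since $l<d$ and $2-2s>\frac12\ge\frac1d$. There are $O(1+\log\Gamma)$ pieces, so $\sum_\mu\epsilon_\mu^\theta\lesssim1$. This proves (14). ∎

For $s\le1$ these proofs use only that the impedances $a_j/b_j$ are in $C^s$. The speeds $\sqrt{a_jb_j}$ may be merely measurable.

## 5. Proof of Theorem 3

A BV function is the bounded a.e. limit of $C_c^\infty$ functions whose variations are uniformly bounded. By Lemma 4, it suffices to treat $\omega_j\in C_c^\infty$, with a constant depending only on the norms $\|\omega_j'\|_1$.

For $k>0$ put $\alpha_\pm=e^{\mp ikx}\psi_\pm$. By (4), $\alpha_\pm'=\omega'e^{\mp2ikx}\alpha_\mp$. Far to the left, $\alpha_+=1$ and $|\alpha_-|\le1$. Gronwall's inequality, and reflection for $k<0$, give
$$\psi(x,k)=\sum_\pm e^{\pm ikx}\alpha_\pm(x,k),\qquad|\alpha_\pm|\le C,\qquad|\partial_x\alpha_\pm|\le C|\omega'(x)|,$$
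with $C=\sqrt2e^{\|\omega'\|_1}$.

Substitute $\alpha_\pm(x,k)=\alpha_\pm(-\infty,k)+\int_{y<x}\partial_y\alpha_\pm(y,k)\,dy$ into the definition of $W$. This gives
$$W=\int_{[-\infty,\infty)}1_{(y,\infty)}B_y\,d\pi(y),$$
where $\pi$ is $|\omega'|dy$ plus a unit mass at $-\infty$. Each $B_y$ is a Fourier multiplier plus a reflected Fourier multiplier, both bounded by $C$. In particular, $B_y$ commutes with functions of $D^2$.

Taking the tensor product over the coordinates,
$$m(t,\sqrt{\mathcal H})f=\int\prod_j1_{\{x_j>y_j\}}\;m(t,|D|)\,(B_{y_1}\otimes\dots\otimes B_{y_d})\mathbf W^*f\;\prod_jd\pi_j(y_j).$$
Minkowski's inequality finishes the proof. ∎

## 6. A medium with equally spaced eigenvalues

For a large integer $N$, set
$$R=(\log N)^2,\qquad\Lambda=N^2R,\qquad k_n=\sqrt{\Lambda^2+2\Lambda n}\quad(1\le n\le N).$$
The numbers $k_n^2$ form an arithmetic progression. Also $k_n=\Lambda+n+O(1/R)$ and $|k_n-k_m|\ge|n-m|/2$.

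**Proposition 7.** *For large $N$ there are a function $\omega$ with Lipschitz derivative, phases $\alpha_n$, and eigenfunctions $\mathcal H_\omega F_n=k_n^2F_n$, $1\le n\le N$, such that*
$$\|\omega^{(j)}\|_\infty\lesssim\Lambda^{j-1}\sqrt N\quad(j=0,1,2),\qquad\|F_n\|_2^2\lesssim R,$$
*and $F_n(x)=\sin(k_nx+\alpha_n)+o(1)$ as $N\to\infty$, uniformly in $n$ and $|x|\le6$.*

*Proof.* We construct $\omega$ on each half-line for arbitrary phases, and then choose the phases.

Let $\mathbf k=\operatorname{diag}(k_n)$. For an $N\times N$ matrix $Z$, let $\|Z\|$ be its largest absolute row or column sum, and let $|Z|_1=\sum_{n,m}|Z_{nm}|$. The first norm is submultiplicative, and $|Z_1Z_2Z_3|_1\le\|Z_1\|\,|Z_2|_1\|Z_3\|$. For vectors, $|\cdot|_1$ and $|\cdot|_\infty$ are the usual norms.

**Step 1: algebra.** For $f,g\in\mathbb R^N$, define symmetric matrices $X=X(f,g)$ and $Y=Y(f,g)$ by
$$(X+Y)_{nm}=\frac{f_ng_m-g_nf_m}{k_n-k_m}\ \ (n\ne m),\qquad(X+Y)_{nn}=0,\qquad(X-Y)_{nm}=-\frac{f_ng_m+g_nf_m}{k_n+k_m}.$$
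Direct calculation gives $\mathbf kY-X\mathbf k=fg^{\mathsf T}$. The matrices are bilinear in $(f,g)$, and
$$\|X\|\lesssim|f|_\infty|g|_\infty\log N,\qquad|X|_1\lesssim\min\big(|f|_1|g|_\infty,\,|f|_\infty|g|_1\big)\log N.\tag{17}$$
The same bounds hold for $Y$. If $f,g$ solve the free system
$$f'=\mathbf kg,\qquad g'=-\mathbf kf,\tag{18}$$
then $X'=ff^{\mathsf T}-\Sigma$ and $Y'=gg^{\mathsf T}-\Sigma$, where $\Sigma=\frac12\operatorname{diag}(f_n^2+g_n^2)$ is constant.

Given phases $\alpha=(\alpha_n)$, put $F^0=(\sin\alpha_n)_n$ and $G^0=(\cos\alpha_n)_n$. On the half-line $\pm x\ge0$, let $\rho=\pm R$ and
$$U=\big(I-X(F^0,G^0)/\rho\big)^{-1},\qquad V=\big(I-Y(F^0,G^0)/\rho\big)^{-1}.$$
Solve (18) with $f(0)=UF^0$ and $g(0)=VG^0$, and define
$$A=\rho U+\int_0^xff^{\mathsf T},\qquad B=\rho V+\int_0^xgg^{\mathsf T}.$$
These matrices are symmetric, and Step 2 shows that they are invertible. They satisfy
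$$\mathbf kB-A\mathbf k=fg^{\mathsf T}.\tag{19}$$
Indeed, the derivatives of the two sides agree by (18). At $x=0$ the left side is $\rho U(U^{-1}\mathbf k-\mathbf kV^{-1})V=UF^0(G^0)^{\mathsf T}V$, which equals the right side.

Set
$$F=\rho A^{-1}f,\qquad G=\rho B^{-1}g,\qquad\Phi=\log\frac{\det B}{\det A}.$$
By (19), the rank-one determinant formula, and differentiation,
$$\begin{aligned}\Phi&=\log\big(1+g^{\mathsf T}\mathbf k^{-1}A^{-1}f\big),\\ \Phi'&=g^{\mathsf T}B^{-1}g-f^{\mathsf T}A^{-1}f,\\ \Phi''&=-2g^{\mathsf T}B^{-1}\mathbf kf-2f^{\mathsf T}A^{-1}\mathbf kg-(g^{\mathsf T}B^{-1}g)^2+(f^{\mathsf T}A^{-1}f)^2.\end{aligned}\tag{20}$$
Identity (19) also gives $A^{-1}\mathbf k=\mathbf kB^{-1}+A^{-1}fg^{\mathsf T}B^{-1}$. Using this and its transpose to differentiate $F$ and $G$, we obtain
$$F'=\mathbf kG+\Phi'F,\qquad G'=-\mathbf kF-\Phi'G.\tag{21}$$

On both half-lines, $F(0)=F^0$ and $G(0)=G^0$. Write $\Phi_\pm$ for $\Phi$ on the two half-lines, and define $\omega(x)=\Phi_\pm(x)-\Phi_\pm(0)$ for $\pm x\ge0$. Then (21) gives $\mathcal H_\omega F_n=k_n^2F_n$ on all of $\mathbb R$.

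**Step 2: size.** Let $\eta=1/\log N$ and $R_x=R+|x|$. By (17), $U$ and $V$ are $I+O(\eta)$ in the norm $\|\cdot\|$. Hence
$$f_n=\sin(k_nx+\alpha_n)+O(\eta),\qquad g_n=\cos(k_nx+\alpha_n)+O(\eta),\qquad\Sigma=\tfrac12I+O(\eta).$$
Since $\rho$ and $x$ have the same sign,
$$A=\rho U+x\Sigma+X(f(x),g(x))-X(f(0),g(0))=(\rho+x/2)\big(I+O(\eta)\big).\tag{22}$$
The same holds for $B$. Therefore $\|A^{-1}\|,\|B^{-1}\|\lesssim1/R_x$, and
$$F_n(x)=\frac R{R+|x|/2}\big(\sin(k_nx+\alpha_n)+O(\eta)\big).$$
There is a similar formula for $G_n$. By (21), $F_n,G_n\in H^1$. So the $F_n$ are eigenfunctions and have the stated properties.

The argument of the logarithm in (20) is $1+O(N/\Lambda)$. Since $N\le\Lambda$, (20) gives
$$|\Phi^{(j)}(x)|\lesssim\Lambda^{j-1}N/R_x\qquad(j=0,1,2).\tag{23}$$
This is sufficient for $|x|\ge N$. For $|x|\le N$ we need cancellation.

**Step 3: dependence on one phase.** Let a dot denote $\partial/\partial\alpha_n$. We have $|\dot F^0|_1,|\dot G^0|_1\le1$. By (17), $|\dot U|_1,|\dot V|_1\lesssim\eta$, and so $|\dot f(0)|_1,|\dot g(0)|_1\lesssim1$.

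The flow (18) rotates each pair $(f_m,g_m)$ separately. Hence $|\dot f|_1,|\dot g|_1,|\dot\Sigma|_1\lesssim1$ for all $x$. The first expression in (22), together with (17), gives $|\dot A|_1\lesssim R_x$. Therefore $|\partial_{\alpha_n}A^{-1}|_1\lesssim1/R_x$, and likewise for $B$. Differentiating (20), we conclude that
$$|\partial_{\alpha_n}\Phi^{(j)}(x)|\lesssim\Lambda^{j-1}/R\qquad(j=0,1,2).\tag{24}$$

**Step 4: choice of phases.** Adding $\pi/2$ to every phase replaces $(F^0,G^0)$ by $(G^0,-F^0)$. This exchanges $U$ and $V$, replaces $(f,g)$ by $(g,-f)$, and exchanges $A$ and $B$. It therefore changes the sign of $\Phi$. So if the $\alpha_n$ are independent and uniform modulo $2\pi$, then $\mathbb E\,\Phi^{(j)}(x)=0$.

McDiarmid's inequality [M] concerns a function of $N$ independent variables that changes by at most $c$ when one variable is changed. It states that the function deviates from its mean by more than $u$ with probability at most $2e^{-2u^2/(Nc^2)}$. By (24),
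$$\mathbb P\big(|\Phi^{(j)}(x)|>\Lambda^{j-1}\sqrt N\big)\le2e^{-c'R^2}.$$
This decays faster than any power of $N$. The same bound holds for the shifted phases $(\alpha_n+\vartheta)_n$, for each fixed $\vartheta\in[0,\pi/2]$.

On each half-line, the functions in (20) are Lipschitz in $(x,\vartheta)$ with constants polynomial in $N$. Take a union bound over a net of polynomial size in $\{|x|\le N\}\times[0,\pi/2]$, and use (23) for $|x|\ge N$. This yields a choice of $\alpha$ for which
$$|\Phi_\pm^{(j)}(x)|\lesssim\Lambda^{j-1}\sqrt N\qquad\text{for all }x,\ \text{all }\vartheta\in[0,\pi/2],\ \text{and }j=0,1,2.$$

Finally, the jump $\Phi_+'(0)-\Phi_-'(0)$ is continuous in $\vartheta$ and takes opposite values at $0$ and $\pi/2$. Choose $\vartheta$ at which it vanishes. Then $\omega'$ is continuous at $0$, and all the assertions hold. ∎

## 7. Proof of Theorem 2

**A packet that does not spread.** Take $\omega_1=\dots=\omega_d=\omega$ from Proposition 7. For $n\in\{1,\dots,N\}^d$ put
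$$|n|=n_1+\dots+n_d,\qquad e_n(x)=\prod_je^{-i\alpha_{n_j}}F_{n_j}(x_j).$$
The $e_n$ are orthogonal eigenfunctions of $\mathcal H$. Their eigenvalues are $d\Lambda^2+2\Lambda|n|$, and $\|e_n\|_2^2\lesssim R^d$.

Let $1\le K\le N$ be an integer. By pigeonholing, there is $m_0$ such that $\mathcal N=\{n:m_0\le|n|<m_0+K\}$ has $\#\mathcal N\gtrsim N^{d-1}K$. Put $u_0=\sum_{n\in\mathcal N}e_n$.

Suppose that $c_m=e^{i(\varphi+m\vartheta)}+o(1)$ uniformly for $m_0\le m<m_0+K$, for some real $\varphi,\vartheta$. We claim that $u=\sum_{n\in\mathcal N}c_{|n|}e_n$ satisfies
$$\|u\|_q\gtrsim R^{-d/2}(N^{d-1}K)^\theta\|u_0\|_2.\tag{25}$$

We may assume $|\vartheta|\le\pi$. Let $\mathcal J$ apply the operation $v\mapsto v(\cdot+\frac\pi{2\Lambda})+iv$ in each variable. Its norm on $L^q$ is at most $2^d$. On $[-5,5]^d$, Proposition 7 and $k_n=\Lambda+n+o(1)$ give
$$\mathcal Ju(x)=e^{i\varphi+i\Lambda\sum_jx_j}\sum_{n\in\mathcal N}\Big(e^{\,i|n|(x_1+\vartheta)+i\sum_{j\ge2}n_j(x_j-x_1)}+o(1)\Big).$$
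Consider the set where $|x_1+\vartheta|\le\frac1{2K}$ and $|x_j-x_1|\le\frac1{2dN}$ for $j\ge2$. Its measure is comparable to $(N^{d-1}K)^{-1}$. On it, every phase in the sum is within $1$ of $m_0(x_1+\vartheta)$, so $|\mathcal Ju|\gtrsim\#\mathcal N$. Since $\|u_0\|_2^2\lesssim R^d\,\#\mathcal N$, (25) follows.

**Rescaling.** Put
$$\lambda=N^{3/(2s)},\qquad h=\lambda/\Lambda,\qquad\omega_N(x)=\omega(hx),\qquad f_N(x)=u_0(hx).$$
Then $\|\omega_N^{(j)}\|_\infty\lesssim\lambda^{j-s}/R$ for $j=0,1,2$. Consequently
$$\|\omega_N\|_{C^s}\lesssim1/R.$$
We also have $hN=\lambda^{1-2s/3}/R$. Let $\mathcal H_N$ be the operator with every coefficient equal to $\omega_N$. The eigenvalues occurring in $f_N$ are $h^2(d\Lambda^2+2\Lambda m)$, and these are comparable to $\lambda^2$.

For the Schrödinger flow, the phases are exactly affine in $m$. Taking $K=N$ in (25) gives, for every $t\in\mathbb R$,
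$$\frac{\|e^{it\mathcal H_N}f_N\|_q}{\|f_N\|_2}\gtrsim R^{-d/2}(hN)^{d\theta}=\lambda^{(2-\frac{4s}3)/p-o(1)}.\tag{26}$$

For the wave flow we may assume $s<\frac34$, since otherwise (b) is vacuous. Take $K=\lceil\lambda^{1/2}/(hR)\rceil$, which is at most $N$ for large $N$. For $|t|\le1$, the phase $th\sqrt{d\Lambda^2+2\Lambda m}$ differs from an affine function of $m$ by $O((K-1)^2h/\Lambda)=O(R^{-2})$. So (25) gives
$$\frac{\|e^{it\sqrt{\mathcal H_N}}f_N\|_q}{\|f_N\|_2}\gtrsim R^{-d/2}\big((hN)^{d-1}hK\big)^\theta\ge\lambda^{\frac{d+1}2\theta+(1-\frac{4s}3-\frac1{d-1})/p-o(1)}.\tag{27}$$

**A single coefficient.** Choose a sequence $(N_i)$ of integers $\ge N_0$ in which every such integer occurs infinitely often. Set
$$\omega_*(x)=\sum_{i\ge1}\chi\Big(\frac{x-x_i}i\Big)\,\omega_{N_i}(x-x_i),$$
with the $x_i$ chosen so that the supports are at mutual distance at least $1$. Then $\|\omega_*\|_{C^s}\lesssim(\log N_0)^{-2}$. Each $\omega_N$ with $N\ge N_0$ is a bounded pointwise limit of translates of $\omega_*$.

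Suppose $(S_\sigma)$ or $(W_\sigma)$ holds for $\omega_1=\dots=\omega_d=\omega_*$. By translation and Lemma 4, it holds for every $\mathcal H_N$ with $N\ge N_0$, with the same constant. For $\sigma$ in the ranges of Theorem 2, this contradicts (26) or (27) as $N\to\infty$.

Undoing the normal form gives the required coefficient $a$. It is as close to $1$ in $C^s$ as we like when $N_0$ is large. ∎
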